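\documentclass[aps,prl,amsmath,amssymb,twocolumn,letterpaper]{revtex4-2}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Hyperbolic Dirac liquids with mass disorder: Absence of a semimetallic phase}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations of the open $\{10,3\}$ hyperbolic lattice have indicated a Dirac semimetal that survives weak mass disorder and becomes a metal at a finite critical disorder. We prove that this critical disorder is zero in the thermodynamic limit. On open $\{p,3\}$ lattices with even $p\geq10$, with unit cells along the generation rings, mass disorder of any strength gives an average density of states (DOS) at the band center that is bounded below independently of the system size. The same holds for potential disorder. A $\{10,3\}$ system with $n$ generations has a positive threshold, but it is at most of order $(\ln n)/n$. We also derive a sum rule that forbids a vanishing band-center DOS in the bulk of every clean bipartite $\{p,q\}$ hyperbolic lattice.
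\end{abstract}

\maketitle

\emph{Introduction}.~Nearest-neighbor hopping on a hyperbolic lattice (HL) is the simplest lattice model of fermions in negatively curved space. The $\{p,q\}$ HL has $q$ regular $p$-gons at each site, with $(p-2)(q-2)>4$, and it is bipartite for even $p$. On the plaquette-centered $\{10,3\}$ HL with open boundaries, the computed density of states (DOS) vanishes at zero energy, and the system is called a Dirac liquid~\cite{Gluscevich,LeongSalibRoy,LeongRoy}. Continued-fraction calculations for the infinite lattice instead give a finite value~\cite{MosseriVidal}.

Sen, Leong, and Roy~\cite{Sen} simulated the open system with mass disorder of strength $W$. They reported a stable semimetal for $W<W_{c,1}\approx0.55$, in which the average DOS (ADOS) $\rho_a(E)$ vanishes at $E=0$. A similar phase was reported for potential disorder~\cite{LeongSalibRoy}. Both works also find an Anderson transition at much larger $W$, as on other HLs~\cite{Chen}. Extended states have recently been established rigorously on the infinite $\{4,5\}$ HL~\cite{BeckerOltman}.

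For three-dimensional Weyl semimetals, it has long been debated whether rare regions remove the analogous semimetallic phase~\cite{Nandkishore,Pixley,Buchhold,Wilson}. For the Euclidean Anderson model, positivity of the ADOS was argued by Wegner~\cite{Wegner}, and a proof is given by Hislop and M\"uller~\cite{HislopMuller}. That proof uses the fact that raising the potential raises every level. Mass disorder is traceless and has no such monotonicity. For the related discrete alloy-type models, positivity was raised as an open question in Ref.~\cite{Tautenhahn}.

\emph{Key results}.~The model is defined in the next two sections. Throughout, $C$ denotes a positive constant that depends only on the Schl\"afli symbol and may change from line to line.

\textbf{Theorem 1.} \emph{Let $p\geq10$ be even and let $W>0$. There are positive numbers $\rho_*$, $\gamma$, and $n_*$, depending only on $p$ and $W$, such that the open mass-disordered $\{p,3\}$ HL with $n\geq n_*$ generations satisfies}
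\begin{equation}\label{eq:main}
\int_I\rho_a(E)\,dE\geq\rho_*|I|
\end{equation}
\emph{for every interval $I\subset[-\gamma,\gamma]$. For small $W$ one can take}
\begin{equation}\label{eq:size}
n_*=CW^{-2}\ln(1/W),\qquad \rho_*=\exp\big(-e^{Cn_*}\big).
\end{equation}
\emph{The same holds for potential disorder, with $W^{-1}$ in place of $W^{-2}$.}

\textbf{Theorem 2.} \emph{On every clean infinite $\{p,q\}$ HL with even $p$, the local DOS at $E=0$ with Lorentzian broadening $\eta$ satisfies $\rho_\eta\geq1/C$ for all $0<\eta\leq1$.}

Let $W_{c,1}(n)$ be the infimum of the mass disorder strengths for which the ADOS of the $n$-generation system has a positive lower bound near $E=0$.

\textbf{Theorem 3.} \emph{For $p=10,14,18,\dots$ and all large $n$,}
\begin{equation}\label{eq:drift}
0<W_{c,1}(n)\leq C\,\frac{\ln n}{n}.
\end{equation}

Thus a finite sample has a range of disorder with no states at the band center, but this range shrinks to zero as the sample grows. We prove Theorem 2 first, because the other two use it.

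\emph{Model}.~Let $h$ be minus the adjacency matrix. Set $\sigma_x=+1$ on sublattice $A$ and $\sigma_x=-1$ on sublattice $B$, and write $\Sigma_z=\mathrm{diag}(\sigma_x)$. The sites are grouped into unit cells $c$, each made of two adjacent sites, which we call partners. The Hamiltonian is~\cite{Sen}
\begin{equation}
H(v)=h+\sum_x\sigma_xv_x\,|x\rangle\langle x|,
\end{equation}
where $v_x=v_c$ on both sites of $c$. The masses $v_c$ are independent and uniform on $[-W/2,W/2]$. For potential disorder, $\sigma_xv_x$ is replaced by an independent variable with this distribution on each site. All wavefunctions can be taken real.

Mass disorder does not always create states at zero energy, even in a gapless system. On an open chain, write $h=-X-Y$, where $X$ exchanges partners and $Y$ hops between cells. The mass term anticommutes with $X$, so $\{X,H(v)\}=-h^2-(1-Y^2)$ is negative definite. No level ever reaches $E=0$. A proof of Theorem 1 must therefore use the geometry of the HL.

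\emph{System}.~In the plaquette-centered $\{p,3\}$ HL, the sites added in generation $k$ form a ring of even length $L_k$, with $L_1=p$. Each site of the infinite lattice has two ring bonds and one radial bond. We call a site of ring $k$ \emph{inward} if its radial bond leads to ring $k-1$, and \emph{outward} otherwise. By induction on $k$, a plaquette between rings $k$ and $k+1$ has one or two bonds on ring $k$. Consecutive inward sites are therefore $p-3$ or $p-4\geq6$ bonds apart, and
\begin{equation}\label{eq:growth}
5L_k\leq L_{k+1}\leq pL_k .
\end{equation}
The open system consists of rings $1,\dots,n$ and has $N$ sites.

Reference~\cite{Sen} specifies its unit cells by a schematic. We take them to be every second bond of each ring, and we allow either choice on each ring. The other ring bonds are called \emph{links}. We extend the choice of cells to the infinite lattice.

Each site then carries one link and one radial bond, so these bonds form disjoint paths. A link between two outward sites is called a \emph{cap}. Any other link of ring $k$ carries its path from ring $k-1$ to ring $k+1$. Since ring 1 has no inward sites, each path consists of one cap and two \emph{legs} that run outward forever. Sites that are not on a cap are called leg sites. We need the following property.

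(P) \emph{The partner of a leg site lies on a cap, and no cap contains two such partners.}

To check (P), number a ring so that an inward site is at $0$ and its partner is at $1$. There is no other inward site in $[-5,5]$. The leg sites $-1$ and $0$ have partners $-2$ and $1$, which lie on the caps $(-3,-2)$ and $(1,2)$. The other ends of these caps have partners $-4$ and $3$, which lie on the caps $(-5,-4)$ and $(3,4)$.

\emph{DOS}.~The ADOS is $\rho_a(E)=\langle N^{-1}\sum_j\delta(E-E_j)\rangle$, where brackets denote the disorder average. Let $\cN(E;v)$ count the levels at or below $E$. Choose disjoint blocks of cells, and let $v^{(i)}$ be $v$ with the masses in block $i$ redrawn independently. Then
\begin{equation}\label{eq:resample}
\rho_a(E)\geq\frac{1}{NW}\sum_i\big\langle|\cN(E;v)-\cN(E;v^{(i)})|\big\rangle,
\end{equation}
in the sense that the inequality holds after integration over any interval $I$.

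By the triangle inequality it suffices to prove this when the blocks are single cells. As $v_c$ varies, $\cN(E;v)$ changes only when a level passes through $E$. The speed $|\partial E_j/\partial v_c|$ is at most the weight of the eigenfunction on $c$. The integral over $I$ of the absolute change in $\cN$ is therefore at most
\[
\int_{-W/2}^{W/2}dv_c\sum_{x\in c}\langle x|1_I(H)|x\rangle .
\]
Averaging over the other masses and summing over $c$ gives Eq.~\eqref{eq:resample}.

We next turn to the clean infinite lattice. Put $G=(h-i\eta)^{-1}$ and $Q=\sum_u|G_{xu}|^2$, which is independent of $x$. Sublattice symmetry gives $G_{xx}=i\eta Q$, so $\rho_\eta=\eta Q/\pi$.

\emph{Proof of Theorem 2.} Let $g$ be the rotation by $2\pi/q$ about a site $o\in A$, and let $U|x\rangle=|gx\rangle$. First restrict $h$ to a finite disk centered at $o$. The operator $U\Sigma_z$ anticommutes with $h$, so $\Tr(U\Sigma_zhG)=0$. Also $\Tr(U\Sigma_z)=1$, because $o$ is the only fixed site. Since $hG=1+i\eta G$, we obtain the sum rule
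\begin{equation}
\Tr(U\Sigma_zG)=i/\eta .
\end{equation}
This is a lattice form of the supertrace identities of index theory~\cite{index}.

Let $P$ project onto the sites $x\neq o$ with polar angle in $[\theta,\theta+2\pi/q)$. Using $PU\Sigma_zP=0$ and $[G,P]=G[P,h]G$, we find
\begin{align*}
i/\eta&=G_{oo}+q\Tr(PU\Sigma_zGP)\\
&=G_{oo}+q\Tr\big(GPU\Sigma_zG\,[P,h]\big).
\end{align*}
With $O(x,x')=\sum_u|G_{xu}||G_{ux'}|$, it follows that
\begin{equation}\label{eq:cut}
1/\eta\leq|G_{oo}|+q\sum_{(x,y)}O(x,gy).
\end{equation}
The sum runs over ordered adjacent pairs with exactly one site in the sector.

At fixed $\eta$, the Combes--Thomas estimate~\cite{CombesThomas} shows that $O(x,x')$ decays exponentially with the distance between $x$ and $x'$, uniformly in the disk. Each shell of unit width around $o$ contains a bounded number of the pairs $(x,y)$, and the distance from $x$ to $gy$ grows linearly with the radius. By dominated convergence, Eq.~\eqref{eq:cut} holds on the infinite lattice.

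Now average over $\theta$. Let $|x|$ be the hyperbolic distance from $o$, at curvature $-1$. A bond at $x$ enters the sum with probability at most $Ce^{-|x|}$. Define
\[
T(x,o)=\sum_{u:\ \angle xou\,\geq\,\pi/2q}|G_{xu}|^2,
\]
with $u=o$ included. Apart from a bounded number of bonds, $x$ and $gy$ subtend an angle of at least $\pi/q$ at $o$. Every $u$ is then counted in $T(x,o)$ or in $T(gy,o)=T(y,o)$, so
\[
O(x,gy)\leq\sqrt{Q\,T(x,o)}+\sqrt{Q\,T(y,o)} .
\]
For the exceptional bonds we use $O\leq Q$. Hence
\begin{equation}\label{eq:avg}
1/\eta\leq CQ+C\sqrt Q\sum_{x\neq o}e^{-|x|}\sqrt{T(x,o)} .
\end{equation}

The symmetry group of the HL is transitive, has finite stabilizers, and leaves $T$ invariant. Replacing each group element by its inverse shows that $T(x,o)$ and $T(o,x)$ have the same sum over the shell $r\leq|x|<r+1$. This is the mass-transport principle~\cite{BLPS}. A site $u$ contributes $|G_{ou}|^2$ to $T(o,x)$ only if $x=u$ or $\angle oxu\geq\pi/2q$. In the hyperbolic plane, this forces $x$ to lie within a bounded distance of the geodesic through $o$ and $u$. Each shell has at most $C$ such sites, so the shell sum of $T$ is at most $CQ$.

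A shell has at most $Ce^r$ sites. By the Cauchy--Schwarz inequality, it contributes at most $Ce^{-r/2}\sqrt Q$ to the sum in Eq.~\eqref{eq:avg}. Therefore $1/\eta\leq CQ$. $\square$

From now on $q=3$ and distances are graph distances.

\textbf{Corollary.} \emph{For $0<\epsilon\leq1/2$, every ball of radius $r(\epsilon)=\lceil C\epsilon^{-1}\ln(1/\epsilon)\rceil$ in the infinite lattice supports a nonzero $\phi$ with $\|h\phi\|\leq\epsilon\|\phi\|$.}

\emph{Proof.} Put $\xi=\epsilon/3$, and let $\nu$ be the spectral weight of the center $|o\rangle$ in $[-\xi,\xi]$. Theorem 2 gives $1/C\leq\nu/\eta+\eta/\xi^2$. Taking $\eta$ to be a small multiple of $\xi^2$ yields $\nu\geq\xi^2/C$. Let $\phi=T_k[1+(4\xi^2-h^2)/9]\,|o\rangle$, where $T_k$ is the Chebyshev polynomial. This state is supported within distance $2k$ of $o$. The filter has modulus at most $1$ for $2\xi\leq|E|\leq3$, and it is at least $\cosh(k\xi/2)$ for $|E|\leq\xi$. Thus $\|h\phi\|^2\leq4\xi^2\|\phi\|^2+9$ and $\|\phi\|^2\geq\nu\cosh^2(k\xi/2)$. It suffices to take $k=\lceil C\xi^{-1}\ln(1/\xi)\rceil$. $\square$

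\emph{Phase diagram}.~To use Eq.~\eqref{eq:resample}, we must move many levels across $E=0$ with small masses. We first show that every low-energy bulk state responds to some mass pattern, and we use this to build an exact zero mode. A pattern on the outermost ring then drives all such modes in the same direction.

For a real wavefunction, define
\[
\mathcal I(\psi)=\sum_c\big|\psi_{c,A}^2-\psi_{c,B}^2\big| .
\]
If $\psi$ is normalized, this is the largest first-order energy shift produced by masses with $|v_c|\leq1$.

\textbf{Lemma 1.} \emph{There is a constant $\kappa\in(0,1]$ such that every real, finitely supported $\psi$ on the infinite lattice obeys}
\begin{equation}
\kappa\|\psi\|^2\leq\|h\psi\|^2+\mathcal I(\psi).
\end{equation}

\emph{Proof.} Consider nonnegative numbers $z_{-6},\dots,z_4$ with $z_0=1$, such that among any three consecutive ones, one is the sum of the other two. We claim that
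\begin{equation}\label{eq:fib}
Z\equiv\sum_{j=-6}^{-1}z_j^2+\sum_{j=2}^{4}z_j^2>1 .
\end{equation}
Suppose that $Z\leq1$. Moving away from $(z_0,z_1)$ in either direction, each term is the sum or the absolute difference of the two before it. This determines the terms in turn.

(i) We must have $z_{-1}=z_2=a$, where $a=|1-z_1|<1$. Moreover $a>0$, since otherwise $z_{-2}=z_3=1$.

(ii) We must have $z_{-2}=b$, where $b=1-a$. The choice $z_1=1+a$ would give $z_3\geq1$, so $z_1=b$.

(iii) We must have $z_{-3}=z_3=d$, where $d=|a-b|$. Moreover $d>0$, since otherwise $z_{-4}=z_4=1/2$ and $Z\geq5/4$.

(iv) Since $2a^2+2b^2=1+d^2$, every remaining term is smaller than $b$. If $a>b$ then $z_4\geq a-d=b$, so $a<b$. It follows that $z_{-4}=a$ and $z_{-5}=z_4=|2a-b|$.

If $b>2a$, then
\[
Z-1\geq3a^2+b^2+2d^2-(a+b)^2=2(b-2a)(b-a)>0 .
\]
If $b\leq2a$, then $z_{-6}\geq d$ and
\begin{align*}
Z-1&\geq3a^2+b^2+3d^2+2(2a-b)^2-(a+b)^2\\
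&=(3a-2b)^2+(2a-b)^2>0 .
\end{align*}
Both cases are contradictions, which proves Eq.~\eqref{eq:fib}.

Now drop the normalization, and assume only that $|z_{j-1}\pm z_j\pm z_{j+1}|\leq e_j$ for some signs at each $j=-5,\dots,3$. There is a constant $\vartheta<1$ such that
\begin{equation}\label{eq:robust}
z_0\leq\vartheta\sqrt Z+C\Big(\sum_je_j^2\Big)^{1/2}.
\end{equation}
Otherwise, take counterexamples with $z_0=1$, $\vartheta\to1$, and $C\to\infty$. They are bounded, since $z_1\leq z_0+z_2+e_1$. A subsequence then converges to a counterexample to Eq.~\eqref{eq:fib}.

Apply this along each path, with $z_j=|\psi(x_j)|$ and the cap at $(x_0,x_1)$. By (P), we can label the paths so that the partner of every leg site is the $x_0$ of some path. The neighbors of $x_j$ are $x_{j\pm1}$ and its partner $\bar x_j$. The hypothesis therefore holds with
\[
e(x)=|(h\psi)(x)|+\big||\psi(x)|-|\psi(\bar x)|\big|,
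\]
and $\|e\|^2\leq2\|h\psi\|^2+4\mathcal I(\psi)$. If $\psi_{\rm leg}$ is the restriction to the leg sites, Eq.~\eqref{eq:robust} gives
\[
\|\psi_{\rm leg}\|\leq\Big(\sum_{\rm paths}z_0^2\Big)^{1/2}+\|e\|\leq\vartheta\|\psi_{\rm leg}\|+C\|e\| .
\]
Hence $\|\psi_{\rm leg}\|\leq C\|e\|$. On the caps, $z_0\leq z_{-1}+z_{-2}+e_{-1}$ and $z_1\leq z_2+z_3+e_2$. Thus $\|\psi\|\leq C\|e\|$. $\square$

We now work in the open system. Fix
\[
m=\min(W/4,\sqrt\kappa/10),\qquad\sinh\mu=m/24 .
\]
The next lemma is a Combes--Thomas estimate for a background of positive mass.

\textbf{Lemma 2.} \emph{Suppose that $|v|\leq2m$ everywhere and $v\geq m/2$ outside a nonempty set $S$. A normalized eigenfunction with $|E|\leq m/4$ has weight at most $20e^{-2\mu r}$ at distance $r$ or more from $S$.}

\emph{Proof.} Put $w_x=e^{\mu\,\mathrm{dist}(x,S)}$. Multiplying the eigenvalue equation by $\sigma_xw_x^2\psi_x$ and summing gives
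\[
\sum_x(v_x-E\sigma_x)w_x^2\psi_x^2=\sum_{x\in A,\;y\sim x}(w_x^2-w_y^2)\psi_x\psi_y .
\]
The left side is at least $(m/4)\|w\psi\|^2-5m/2$. The right side is at most $3\sinh\mu\,\|w\psi\|^2=(m/8)\|w\psi\|^2$. Hence $\|w\psi\|^2\leq20$. $\square$

Set $\epsilon=\kappa m/10$ and $r_0=r(\epsilon)$. Choose an integer $r_1\leq C/m$ with $20e^{-2\mu r_1}\leq\kappa/100$, and put
\begin{equation}\label{eq:depth}
D=r_0+r_1+3\leq Cm^{-1}\ln(1/m).
\end{equation}
Assume $n>D$, and take a site $o$ on ring $n-D$. Let $S$ be the union of the cells that meet the ball of radius $r_0$ around $o$. Define $\Lambda$ in the same way with radius $r_0+r_1+1$. Then $\Lambda$ lies in the outermost $2D$ rings and does not meet ring $n$.

\textbf{Lemma 3.} \emph{There is a configuration $v$ for which $H(v)$ has a zero mode, with $|v|\leq3m/2$ everywhere, $v\geq m/2$ outside $S$, and $v=m$ outside $\Lambda$.}

We call such a configuration a \emph{defect} at $o$.

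\emph{Proof.} Let $\Delta(v)=\min_j|E_j(v)|$. Let $v^0$ equal $0$ on $S$ and $m$ elsewhere. The Corollary gives $\Delta(v^0)\leq\epsilon$. As in Ekeland's variational principle~\cite{Ekeland}, minimize
\[
F(v)=\Delta(v)+\frac\kappa4\|v-v^0\|_\infty
\]
over configurations with $v=v^0$ outside $\Lambda$ and $\|v-v^0\|_\infty\leq m/2$. A minimizer has $F\leq\epsilon$. Hence $\|v-v^0\|_\infty\leq2m/5$, and the minimizer is an interior point.

Suppose that $\Delta(v)>0$ there, and take a normalized real eigenfunction $\psi$ with $|E|=\Delta(v)$. By Lemma 2, its restriction to $\Lambda$ satisfies $\|\psi-\psi_\Lambda\|\leq\sqrt\kappa/10$. Therefore $\|h\psi_\Lambda\|\leq2m+3\sqrt\kappa/10\leq\sqrt\kappa/2$. Since $\Lambda$ avoids the boundary, Lemma 1 applies and gives $\mathcal I(\psi_\Lambda)\geq\kappa/2$.

Change each mass in $\Lambda$ by $-\tau\,\mathrm{sgn}[E(\psi_{c,A}^2-\psi_{c,B}^2)]$, with small $\tau>0$. By degenerate perturbation theory, some level at $E$ moves toward zero by at least $\kappa\tau/2-O(\tau^2)$. The second term of $F$ rises by at most $\kappa\tau/4$. Thus $F$ decreases, which is a contradiction. $\square$

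A zero mode alone is not enough, because two levels could meet at $E=0$ without changing $\cN$. We exclude this by using the boundary. Consecutive inward sites cut ring $n$ into arcs of at least six bonds. In each arc choose three consecutive cells $(1,2)$, $(3,4)$, and $(5,6)$, numbered so that site $1$ is in $A$. Define a pattern $u$ that equals $+1$ on each cell $(1,2)$, equals $-1$ on each cell $(5,6)$, and vanishes elsewhere.

Although $u$ is traceless, it acts as a positive potential on low-energy states. A related idea, combining sign-changing potentials into a nonnegative one, is used for upper bounds on the DOS in Ref.~\cite{Veselic}.

\textbf{Lemma 4.} \emph{There are $\lambda_0=m^2/C\leq m/4$ and $s=e^{-CD}$ with the following property. Let $\bar v$ consist of one or more defects with disjoint regions $\Lambda$, and let $\bar v=m$ elsewhere. For $|\lambda|\leq\lambda_0$, every level of $H(\bar v+\lambda u)$ in $[-\lambda_0,\lambda_0]$ has $dE/d\lambda\geq s$.}

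\emph{Proof.} By the Hellmann--Feynman theorem, each arc contributes $\psi_1^2-\psi_2^2-\psi_5^2+\psi_6^2$ to $dE/d\lambda$. Sites $2,\dots,5$ have only two neighbors. At $E=\lambda=0$, their eigenvalue equations give
\begin{align*}
\psi_2&=m\psi_3-\psi_4,&\psi_1&=-(1+m^2)\psi_3+m\psi_4,\\
\psi_5&=-\psi_3-m\psi_4,&\psi_6&=-m\psi_3-(1+m^2)\psi_4 .
\end{align*}
Consequently,
\begin{equation}\label{eq:positive}
\psi_1^2-\psi_2^2-\psi_5^2+\psi_6^2=(2m^2+m^4)(\psi_3^2+\psi_4^2).
\end{equation}
For general $E$ and $\lambda$, the coefficients of this quadratic form in $(\psi_3,\psi_4)$ change by at most $C(|E|+|\lambda|)$. For a suitable $\lambda_0$, the form remains at least $m^2(\psi_3^2+\psi_4^2)$. The values $\psi_3$ and $\psi_4$ determine $\psi$ on the whole arc, with bounded coefficients. Hence $dE/d\lambda\geq m^2\|\psi\|^2_{\text{ring }n}/C$.

It remains to bound the weight on ring $n$. The eigenvalue equation at an inward site of ring $k$ determines $\psi$ at its radial neighbor. This gives $\psi$ on all outward sites of ring $k-1$. The value at an inward site of ring $k-1$ then follows from the equation at one of its ring neighbors. Thus $\|\psi\|_{\text{ring }k-1}\leq C\|\psi\|_{\text{ring }k}$. By Lemma 2, at least half of the weight lies in the regions $\Lambda$, and so in the outermost $2D$ rings. The weight on ring $n$ is therefore at least $e^{-CD}$. Finally, $m^2\geq e^{-CD}$. $\square$

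\emph{Proof of Theorem 1.} We first move a positive density of levels across zero. Put $\gamma=s\lambda_0/4$ and $R=\lceil CD/m\rceil$. Place defects at a maximal set of sites of ring $n-D$ with mutual distances greater than $2R+2$. By Eq.~\eqref{eq:growth}, their number is
\[
M\geq e^{-CR}N .
\]
Truncate the zero mode of each single defect to the ball of radius $R$ around its center. If the constant in $R$ is large, Lemma 2 shows that the truncated modes obey $\|H(\bar v)\phi_i\|\leq\gamma\|\phi_i\|$. The $\phi_i$ have disjoint supports, and so do the $H(\bar v)\phi_i$. Hence $H(\bar v)$ has at least $M$ levels in $[-\gamma,\gamma]$.

Let $v^\pm=\bar v\pm\lambda_0u$, and label the levels in increasing order. By Lemma 4, these $M$ levels are at least $3\gamma$ at $v^+$ and at most $-3\gamma$ at $v^-$. Therefore
\begin{equation}\label{eq:flow}
\cN(-2\gamma;v^-)-\cN(2\gamma;v^+)\geq M .
\end{equation}

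We next distribute this spectral flow over blocks of bounded size, as is done in Refs.~\cite{Wegner,HislopMuller}. From each outward site of ring $n-\ell$, follow radial bonds and links alternately out to ring $n$. These curves are disjoint. Each has $2\ell$ bonds and meets each of the outermost $\ell$ rings in one link. Cut the rings at these links, and call the union of the pieces between two consecutive curves a \emph{wedge}.

A wedge is a union of cells with at most $e^{C\ell}$ sites. By planarity, every bond leaving it lies on one of its two curves, so there are at most $4\ell$ such bonds. The number $J$ of wedges and the number of sites outside all wedges are both at most $5^{-\ell}N$.

Let $d_i$ be the left side of Eq.~\eqref{eq:flow} for the isolated wedge $i$. Removing a bond is a perturbation with one positive and one negative eigenvalue, so it changes $\cN$ by at most one. Removing the $2\ell J$ bonds of the curves gives
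\begin{equation}\label{eq:wedges}
\sum_i(d_i-8\ell)\geq M-(12\ell+1)5^{-\ell}N\geq M/2,
\end{equation}
provided that $\ell=\lceil CR\rceil$ with $C$ large and $n>\ell$.

Now redraw the masses in wedge $i$. Consider the event that, on each of its cells, $v$ is within $\gamma$ of $v^-$ and $v^{(i)}$ is within $\gamma$ of $v^+$. Since $|v^\pm|+\gamma\leq W/2$, this event has probability at least $(2\gamma/W)^{e^{C\ell}}$. The two configurations agree outside the wedge. Cutting the wedge off in both of them shows that, on this event,
\[
\cN(E;v)-\cN(E;v^{(i)})\geq d_i-8\ell\qquad(|E|\leq\gamma),
\]
whatever the masses elsewhere may be. Equations~\eqref{eq:resample} and~\eqref{eq:wedges} give Eq.~\eqref{eq:main} with
\[
\rho_*=\frac{e^{-CR}}{2W}\Big(\frac{2\gamma}{W}\Big)^{e^{C\ell}} .
\]
For small $W$ we have $m=W/4$ and $\ell\leq CW^{-2}\ln(1/W)$. This gives Eq.~\eqref{eq:size}.

For potential disorder, replace cells by single sites, and take $\gamma=m/4$ and $R=r(\gamma)$. Apply the Corollary at well-separated sites of ring $n-R-1$. It gives $M\geq e^{-CR}N$ levels of $h$ in $[-\gamma,\gamma]$. Equation~\eqref{eq:flow} then holds for the constant potentials $v^\pm=\pm m$, and the rest of the proof is unchanged. $\square$

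\emph{Scaling}.~A single defect controls the threshold of a finite system.

\emph{Proof of Theorem 3.} If $n>D$, Lemmas 3 and 4 give Eq.~\eqref{eq:flow} with $M=1$. Take the whole system as one block in Eq.~\eqref{eq:resample}. The ADOS is then bounded below on $[-\gamma,\gamma]$. By Eq.~\eqref{eq:depth}, the condition $n>D$ holds for $W=C(\ln n)/n$ and large $n$.

For the lower bound we use Kasteleyn's theorem~\cite{Kasteleyn}. If all bounded faces of a balanced planar bipartite graph are cycles of length $2$ modulo $4$, the determinant of its inter-sublattice adjacency matrix equals, up to sign, the number of perfect matchings. The cells form one such matching, so $h$ has a gap $\Delta_n=\min_j|E_j|>0$. For $W<2\Delta_n$, all levels stay at least $\Delta_n-W/2$ away from zero. $\square$

Theorem 1 also constrains the exponents of Ref.~\cite{Sen}. In the thermodynamic limit, a law $\rho_a(E)\sim|E|^\alpha$ with $\alpha>0$ cannot hold down to $E=0$ at any $W>0$. Nor can $\rho_a(0)$ vanish as $(W-W_{c,1})^{\beta_a}$ at a positive $W_{c,1}$. The fitted values $\alpha\approx0.99$ and $\beta_a\approx1.78$ can only describe a crossover, or a contribution above a nonzero background.

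The second diagnostic of Ref.~\cite{Sen} is the typical DOS, averaged with equal weight over the generations. Consider the clean system at a fixed Lorentzian broadening $\eta$. Far from the boundary, its local DOS at $E=0$ converges to $\rho_\eta$. The fraction of generations within any fixed distance of the boundary tends to zero. The generation average therefore tends to $\rho_\eta\geq1/C$ as $n\to\infty$, however small $\eta$ is. In this order of limits, the diagnostic does not vanish even at $W=0$.

\emph{Summary and discussions}.~We have shown that open $\{p,3\}$ HLs with even $p\geq10$ have no disordered phase with a vanishing band-center ADOS, for either mass or potential disorder. The pseudogap seen in the clean open $\{10,3\}$ HL must come from its boundary, since Theorem 2 excludes it in the bulk. In particular, the continuum form $\rho(E)\sim E\tanh(aE)$, used to motivate stability in Refs.~\cite{Sen,LeongSalibRoy}, is not the bulk DOS of any bipartite $\{p,q\}$ HL near $E=0$.

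These results are compatible with the published data. Our lower bound is extremely small, and we do not claim that it is optimal. The bound in Eq.~\eqref{eq:drift} also decays very slowly, since $n\sim\ln N$. We have not excluded a singularity of the ADOS on top of its positive background, and we make no claim about transport or the Anderson transition. Lemma 1 is proved only for cells along the rings. Its extension to arbitrary pairings remains open, as does the true asymptotic form of $\rho_a(0)$ as $W\to0$.

\emph{Data availability}.~This work is analytical, and no data were generated.

\end{document}
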